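\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Inclusive Charm Production in $\bm{\Upsilon(nS)}$ Decay:\\
Singular Bound-State Corrections to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The QCD channel $b\bar b\to c\bar cgg$ of inclusive charm production in
$\Upsilon(nS)$ decay is known at leading order in $\alpha_s$ through
relative order $v^4$. Its relativistic corrections are large and become
singular as $z=m_{c\bar c}^2/m_\Upsilon^2\to1$. We sum all corrections of
the form $(\alpha_s/\sqrt{1-z})^j[v^2/(1-z)]^k$. They multiply the Born
amplitude by a function of the two gluon energies. We obtain this function
explicitly for every Coulombic $nS$ state and any number of colors, and we
prove that its modulus does not exceed one. The resulting $c\bar c$ mass
and charm momentum distributions are positive and infrared finite, with no
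adjustable color-octet parameter. Their expansion reproduces the known
endpoint terms of orders $v^0$, $v^2$, and $v^4$. It also gives the first
terms beyond leading order in $\alpha_s$ for this channel, namely the
relative corrections $-\tfrac{86}{9}\alpha_s/\sqrt{1-z}$ and
$45.7\,\alpha_s^2/(1-z)$. We do not calculate the order-$\alpha_s$
corrections that lack a power enhancement at the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

In nonrelativistic QCD (NRQCD), an annihilation rate of the $\Upsilon$ is a
double series in $\alpha_s$ and in the bottom-quark velocity
$v$~\cite{BBL}. The leading term of the inclusive charm rate is
\begin{equation}
\Gamma[\Upsilon\to c+X]=
\big[C_1^{(c/g^*)}+C_1^{(c/\gamma^*)}\big]
\frac{\langle\mathcal O_1\rangle}{m^2},
\end{equation}
where $m$ is the bottom-quark mass and $\langle\mathcal O_1\rangle$ is the
color-singlet ${}^3S_1$ matrix element. The first coefficient describes
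$b\bar b\to ggg^*\to c\bar cgg$, and the second describes
$b\bar b\to\gamma^*\to c\bar c$. The photon channel can be inferred from
$e^+e^-$ data, so we study the QCD channel.

This channel was first considered by Fritzsch and Streng~\cite{FS}. Kang,
Kim, Lee, and Yu computed its width and momentum distributions at leading
order in $\alpha_s$ and $v$~\cite{KKLY}, which we call the Born
approximation. Chung, Kim, and Lee gave the $c\bar c$ mass
distribution~\cite{CKL}. Zhang and Chao computed one-loop corrections to
the two-jet photon and color-octet channels and stressed the sensitivity to
an unknown octet matrix element~\cite{ZC}. BABAR observed
$\Upsilon(1S)\to D^{*\pm}X$, with evidence for an excess over the photon
channel~\cite{BABAR}.

The most accurate calculations of the QCD channel that we know are the
order-$v^2$ result of Chen, Chen, and Sang~\cite{CCS} and the order-$v^4$
result of Sang, Chen, and Chen~\cite{SCC}. Both are at leading order in
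$\alpha_s$. The first finds a relative correction of about $-12v^2$ to the
width, which grows as $-8v^2/(1-z)$ in the mass distribution. The second
finds a relative term proportional to $v^4/(1-z)^2$, with infrared poles
that are absorbed into octet matrix elements. The expansion therefore fails
when both gluons are soft. This matters for much of the decay, because the
charm threshold limits the energy available to the gluons.

Binding effects on the emission of \emph{one} soft quantum are well
understood. They were studied by Voloshin for three-gluon
annihilation~\cite{V84}, by Manohar and Ruiz-Femen\'{\i}a and by Voloshin
for orthopositronium~\cite{MR,V03}, and by Garcia i Tormo and Soto and by
Ruiz-Femen\'{\i}a for radiative $\Upsilon$ decay~\cite{GS,RF}. From these
works we take the use of Coulomb Green functions and the observation that
the expansion parameter at energy $\omega$ is $\alpha_s\sqrt{m/\omega}$. In
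the present process the one-gluon amplitude vanishes. The leading amplitude
has \emph{two} dipole vertices and two octet Green functions at different
energies.

In this work we evaluate that amplitude and use it to sum the singular
corrections to all orders in both $\alpha_s$ and $v$. The reduction to a
dipole amplitude rests on standard effective-theory power counting. The
solution of the resulting radial problem and the bound on it are exact.

Section~\ref{sec:charm} contains the factorization formula, the amplitude,
its expansion, and the bound. The quark distributions and the total rate
are treated in Sec.~\ref{sec:rate}, and charmed hadrons in
Sec.~\ref{sec:hadron}. Section~\ref{sec:summary} is a summary. Two
appendices give the radial and phase-space integrations.

\section{Charm quark production in $\bm\Upsilon$ decay}
\label{sec:charm}

\subsection{NRQCD factorization formula}

Let $r_c=4m_c^2/m_\Upsilon^2$ and $\beta_c=\sqrt{1-r_c}$, and define
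\begin{equation}
\Gamma_*=\frac{10\alpha_s^4}{729\pi}\frac{\langle\mathcal O_1\rangle}{m^2},
\qquad
R(z)=\frac1z\sqrt{1-\frac{r_c}{z}}\Big(1+\frac{r_c}{2z}\Big).
\end{equation}
Through order $v^2$, the mass distribution of Ref.~\cite{CCS} is
\begin{equation}
\frac{d\Gamma}{dz}=\Gamma_*R(z)F(z)\big[1+\langle v^2\rangle G(z)\big].
\label{known}
\end{equation}
Here $F=\tfrac38zf_0$ and $G=f_2/f_0$, with $f_0$ and $f_2$ given in
Eqs.~(49) and (50) of that paper. We need their limits
\begin{equation}
F(z)=1-z+O\big((1-z)^2\big),\qquad
G(z)=-\frac{8}{1-z}+\frac43+O(1-z).
\label{limits}
\end{equation}

Let $\omega_1$ and $\omega_2$ be the gluon energies in the $\Upsilon$ rest
frame, and set
\begin{equation}
\Delta=\omega_1+\omega_2,\qquad u=\omega_1/\Delta .
\end{equation}
For $\Delta\ll m$ we have $\Delta=m(1-z)$, and the pair remains
nonrelativistic until it annihilates. To annihilate into one gluon it must
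be in a color-octet ${}^3S_1$ state. Using the tree-level coefficient for
that annihilation [Eq.~(31) of Ref.~\cite{SCC}], we have
\begin{equation}
\frac{d\Gamma}{d\Delta}=\frac{\pi\alpha_s^2}{3m^2}\,R(1)\,
\frac{d\langle\mathcal O_8\rangle}{d\Delta}.
\label{fact}
\end{equation}
The last factor is the contribution to the octet ${}^3S_1$ matrix element
from gluon states of energy $\Delta$.

From order $\alpha_s^6$ on, the singlet pair can also annihilate into
$c\bar c$ through three virtual gluons. That mechanism has the kinematics
of the photon channel. We exclude both, together with their interference
with Eq.~(\ref{fact}).

\subsection{Amplitude for $\bm{b\bar b}$ annihilation into charm}
\label{sec:amp}

We use potential NRQCD~\cite{pNRQCD}. The singlet and octet Hamiltonians
are $h_{s,o}=\bm p^2/m+V_{s,o}(r)$, and the $\Upsilon$ wave function obeys
$h_s\psi=E\psi$. The dipole couplings are
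\begin{equation}
\text{singlet}\to\text{octet }a:\ -\frac{g}{\sqrt{2N_c}}\,\bm r\cdot\bm E^a,
\qquad
\text{octet }a\to\text{octet }c:\ -\frac g2\,d^{abc}\,\bm r\cdot\bm E^b .
\end{equation}

One emission cannot produce an octet ${}^3S_1$ pair, because of charge
conjugation. For the same reason, emission of one of the two gluons from
the virtual gluon or from a charm quark leaves a vanishing tree amplitude.
Two electric dipole vertices are therefore the minimum.

The intermediate pair has size $1/\kappa$, with
$\kappa^2\sim m\Delta+m^2v^2$. Each Coulomb exchange gives a factor
$\alpha_sm/\kappa$ and is kept to all orders, as is the ratio $E/\Delta$.
Magnetic vertices, higher multipoles, local two-gluon vertices, recoil, and
relativistic kinetic terms each cost at least $\Delta/m$, $v^2$, or
$\alpha_s$. Loops other than Coulomb exchange, and additional real gluons,
cost $\alpha_s$ times logarithms, with no inverse power of $\Delta$. The
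order-$\alpha_s^5$ channel $c\bar cg$~\cite{BN} belongs to this last class.
All these neglected terms are counted relative to the Born distribution.

Let $\mathcal G(\omega)=(h_o-E+\omega)^{-1}$. Second-order perturbation
theory gives the octet wave function at the origin, up to a phase, as
\begin{equation}
\Psi^c(0)=\frac{g^2d^{abc}}{2\sqrt{2N_c}}\,\omega_1\omega_2\,
\langle\bm r=0|\,\mathcal G(\Delta)\,\bm\epsilon_2^*\!\cdot\bm r\,
\mathcal G(\omega_1)\,\bm\epsilon_1^*\!\cdot\bm r\,|\psi\rangle
+(1\leftrightarrow2).
\end{equation}
Put $w_i=m\omega_i$ and $w=m\Delta$. By rotational invariance,
\begin{equation}
\langle\bm r=0|\mathcal G(\Delta)\,r^j\,\mathcal G(\omega_1)\,r^i|\psi\rangle
=\delta^{ij}m^2\psi(0)\,t(w_1,w).
\end{equation}
Explicitly,
\begin{subequations}
\label{radial}
\begin{align}
&t(w_1,w)=\frac13\int d^3r\,r^2\phi(r)\chi(r),\\
&\big[-\nabla^2+m(V_o-E)+w\big]\phi=\delta^{(3)}(\bm r),\label{phi}\\
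&-\chi''-\frac4r\chi'+\big[m(V_o-E)+w_1\big]\chi=\frac{\psi(r)}{\psi(0)},
\label{chi}
\end{align}
\end{subequations}
where $\phi$ decays at infinity and $\chi$ is bounded. The amplitude
becomes
\begin{equation}
\Psi^c(0)=\frac{g^2d^{abc}}{\sqrt{2N_c}}\,
\frac{\bm\epsilon_1^*\cdot\bm\epsilon_2^*}{m\Delta}\,\psi(0)\,a,
\qquad
a=\tfrac12\,w\,w_1w_2\,\big[t(w_1,w)+t(w_2,w)\big].
\label{adef}
\end{equation}

The matrix elements are $\langle\mathcal O_1\rangle=2N_c|\psi(0)|^2$ and
$\langle\mathcal O_8\rangle=\sum|\Psi^c(0)|^2$, where the sum runs over $c$
and over the gluon states. We use $d^{abc}d^{abc}=40/3$. The polarization
sum is $1+\cos^2\theta_{12}$, whose angular average is $4/3$. After the
angular integrations the phase space is
$\tfrac12\prod_i\omega_i\,d\omega_i/(4\pi^2)$. Hence
\begin{equation}
\frac{d\langle\mathcal O_8\rangle}{d\Delta}
=\frac{10\alpha_s^2}{243\pi^2}\frac{\Delta}{m^2}\,S(\Delta)\,
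\langle\mathcal O_1\rangle,
\qquad
S(\Delta)=6\int_0^1du\,u(1-u)\,a^2 .
\label{O8}
\end{equation}
Inserting this into Eq.~(\ref{fact}) gives the endpoint distribution
\begin{equation}
\frac{d\Gamma}{dz}=\Gamma_*R(1)\,(1-z)\,S\big(m(1-z)\big).
\label{endpoint}
\end{equation}

We now solve Eqs.~(\ref{radial}) for the Coulomb potentials
\begin{equation}
mV_s=-\frac{2b}{r},\qquad mV_o=\frac{2\rho b}{r},\qquad
b=\frac{C_F\alpha_sm}{2},\qquad \rho=\frac1{N_c^2-1}.
\end{equation}
Define $\kappa^2=w-mE$ and $\kappa_i^2=w_i-mE$. Let $t_\sigma$ be the value
of $t$ when the right side of Eq.~(\ref{chi}) is replaced by
$e^{-\sigma r}$. Appendix~\ref{app:radial} shows that
\begin{align}
t_\sigma&=\frac{\Phi(\sigma)}{\kappa_1^2-\sigma^2}
-\frac{4\sigma+2\rho b}{(\kappa_1^2-\sigma^2)^3}
\int_\sigma^{\kappa_1}\!ds\,(\kappa_1^2-s^2)
\left[\frac{(\kappa_1-s)(\kappa_1+\sigma)}
{(\kappa_1+s)(\kappa_1-\sigma)}\right]^{\rho b/\kappa_1}\Phi(s),
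\label{tsigma}\\
\Phi(s)&=8\int_\kappa^\infty\frac{ds'}{(s+s')^5}
\left(\frac{s'-\kappa}{s'+\kappa}\right)^{\rho b/\kappa}.
\label{Phi}
\end{align}
The $nS$ state has $\gamma=b/n$, $E=-\gamma^2/m$, and
$\psi(r)/\psi(0)=e^{-\gamma r}L^{(1)}_{n-1}(2\gamma r)/n$. Replacing each
power of $r$ by $-\partial_\sigma$, we find
\begin{equation}
t=\sum_{j=0}^{n-1}\binom{n-1}{j}\frac{(2\gamma)^j}{(j+1)!}\,
\frac{\partial^jt_\sigma}{\partial\sigma^j}\bigg|_{\sigma=\gamma},
\label{tn}
\end{equation}
with $\kappa$ and $\kappa_1$ held fixed.
Equations~(\ref{adef})--(\ref{tn}) are our main result.

For $\rho=0$, which is the large-$N_c$ limit at fixed $b$, the integrals
are elementary:
\begin{equation}
t_\sigma=\frac{2\big[3\kappa_1(\kappa_1+\kappa)^2
+\sigma(9\kappa_1^2+14\kappa_1\kappa+\kappa^2)
+4\sigma^2(2\kappa_1+\kappa)\big]}
{3(\kappa_1+\sigma)^3(\kappa+\sigma)^4(\kappa_1+\kappa)^2}.
\label{trat}
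\end{equation}
For the $1S$ state, we use $w_2=\kappa^2-\kappa_1^2$ and take partial
fractions in $\kappa_i$. This gives
\begin{equation}
a=\frac{(\kappa-\gamma)(3\kappa+5\gamma)}{3(\kappa+\gamma)^2}
+\frac{4\gamma}{3}\sum_{i=1}^2\left[\frac{\gamma}{(\kappa_i+\gamma)^2}
-\frac{2\kappa^2}{(\kappa+\gamma)(\kappa_i+\gamma)(\kappa_i+\kappa)}\right].
\label{a1S}
\end{equation}

\subsection{Short-distance coefficients}

When the gluon energies are well above the binding energy and
$\Lambda_{\rm QCD}$, only the behavior of $\psi$ near the origin matters.
The Schr\"odinger equation gives $\psi/\psi(0)=\sum_jc_jr^j$, with
\begin{equation}
c_0=1,\qquad c_1=-b,\qquad j(j+1)c_j=-2b\,c_{j-1}-mE\,c_{j-2}.
\end{equation}
It follows that
\begin{equation}
t=\sum_jc_j(-\partial_\sigma)^jt_\sigma\big|_{\sigma=0}.
\label{series}
\end{equation}
By dimensional analysis, $a$ is then a double series in
\begin{equation}
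\frac{b}{\sqrt w}=\frac{C_F\alpha_s}{2\sqrt{1-z}},\qquad
\frac{mE}{w}=\frac{\langle v^2\rangle}{1-z}.
\end{equation}
Here we used the Gremm--Kapustin relation
$E=m\langle v^2\rangle$~\cite{GK}. The state enters only through $\psi(0)$
and $E$. Equation~(\ref{series}) therefore generates the most singular
terms of the short-distance coefficients at every order, whether or not the
bound state is Coulombic.

At $b=0$ the series terminates (Appendix~\ref{app:radial}):
\begin{equation}
a=1-\frac{2v^2}{3(1-z)\,u(1-u)},\qquad
S=1-\frac{8v^2}{1-z}+\frac{8v^4}{3(1-z)^2}\int_0^1\frac{du}{u(1-u)} .
\label{free}
\end{equation}
Each term can be compared with a full-QCD calculation.
\begin{enumerate}
\item The first, inserted into Eq.~(\ref{endpoint}), gives the Born limit
of Eq.~(\ref{known}), including its normalization.
\item The second is the pole of $G(z)$ in Eq.~(\ref{limits}).
\item The third reproduces the double-soft integrand in Eq.~(55) of
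Ref.~\cite{SCC} at $\epsilon=0$, with
$\langle\mathcal O_1\rangle=2N_c$. In Eq.~(\ref{O8}) it gives the double
pole $20\alpha_s^2v^4\langle\mathcal O_1\rangle/(729\pi^2\epsilon^2)$ of
their Eq.~(42).
\end{enumerate}
Equation~(\ref{free}) also shows that at order $\alpha_s^4$ there is no
relative term $[v^2/(1-z)]^k$ with $k\ge3$.

The terms containing $b$ are new. With $x_i=\sqrt{\omega_i/\Delta}$, the
first-order term of $a$ is
\begin{equation}
a^{(1)}=-\frac{4b}{3\sqrt w}\left[1+\rho
+(2+\rho)\sum_{i=1}^2\frac1{x_i(1+x_i)}\right].
\label{a1}
\end{equation}
This term and the next are derived in Appendix~\ref{app:radial}, where
Eq.~(\ref{a1}) is also checked in a different gauge for $\rho=-1$.
Integration over $u$ gives
\begin{equation}
S=1-\Big(\frac{40}3+8\rho\Big)\frac b{\sqrt w}
+\frac{s_2b^2-8mE}{w}+O(w^{-3/2}).
\label{Sgen}
\end{equation}
For $N_c=3$,
\begin{equation}
s_2=\frac{1197}{16}+\frac{289\pi}{3}-\frac{17\pi^2}{12}
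-\frac{4513}{12}\ln2\approx102.8,
\label{s2}
\end{equation}
and therefore
\begin{equation}
S=1-\frac{86}{9}\frac{\alpha_s}{\sqrt{1-z}}
+\frac{\tfrac49s_2\alpha_s^2-8\langle v^2\rangle}{1-z}
+O\big((1-z)^{-3/2}\big).
\label{Sexp}
\end{equation}
By the power counting of Sec.~\ref{sec:amp}, no other order-$\alpha_s^5$
contribution has a power enhancement. A complete next-to-leading-order
calculation must thus behave as $z\to1$ like
\begin{equation}
\frac{dC_1^{(c/g^*)}}{dz}\bigg|_{\alpha_s^5}
\simeq-\frac{860\,\alpha_s^5}{6561\pi}\,R(1)\sqrt{1-z}.
\label{NLO}
\end{equation}

The $u$ integrals of the expanded amplitude first diverge at fourth order
in $w^{-1/2}$, as in Eq.~(\ref{free}). The unexpanded amplitude has
$\kappa_i\ge\gamma>0$, so it is free of these divergences.

\subsection{NRQCD matrix elements}
\label{sec:bound}

The following bound does not require Coulomb potentials. Suppose that
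\begin{equation}
V_o(r)\ge E\quad\text{and}\quad|\psi(r)|\le|\psi(0)|\quad\text{for all }r.
\label{hyp}
\end{equation}
Then, for all gluon energies,
\begin{equation}
|a|\le1,\qquad 0\le S\le1 .
\label{bound}
\end{equation}

To prove this, note that the operators in Eqs.~(\ref{phi}) and (\ref{chi})
are $-\nabla^2$ plus a positive function, in three and five dimensions
respectively. The comparison principle, applied against the equations with
$V_o=E$ and a unit source in Eq.~(\ref{chi}), gives
\begin{equation}
0\le\phi\le\frac{e^{-\sqrt w\,r}}{4\pi r},\qquad|\chi|\le\frac1{w_1}.
\end{equation}
Hence
\begin{equation}
|t(w_1,w)|\le\frac1{3w_1}\int_0^\infty dr\,r^3e^{-\sqrt w\,r}
=\frac{2}{w^2w_1}.
\end{equation}
Equation~(\ref{adef}) now gives $|a|\le(w_1+w_2)/w=1$, which proves
Eq.~(\ref{bound}).

The conditions (\ref{hyp}) hold for every Coulombic $nS$ state, since
$e^{-x/2}|L^{(1)}_{n-1}(x)|\le n$ for $x\ge0$~\cite{DLMF}. The condition on
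$\psi$ also holds for the ground state of any increasing $V_s$. In that
case $(r^2\psi')'=mr^2(V_s-E)\psi$ changes sign once, from negative to
positive, while $r^2\psi'$ vanishes at both ends, so $\psi'\le0$. For a
ground state, the same comparison principle shows that $a$ is positive and
decreases when $V_o$ increases. Equation~(\ref{a1S}) is therefore an upper
bound on the $1S$ amplitude at $N_c=3$.

Integrating Eq.~(\ref{O8}) up to a cutoff $\Lambda\ll m$ determines the
leading perturbative contribution to the octet matrix element:
\begin{equation}
\frac{\langle\mathcal O_8\rangle^{(\Lambda)}}{\langle\mathcal O_1\rangle}
=\frac{10\alpha_s^2}{243\pi^2m^2}\int_0^\Lambda d\Delta\,\Delta\,S(\Delta)
\le\frac{5\alpha_s^2}{243\pi^2}\frac{\Lambda^2}{m^2}.
\label{O8bound}
\end{equation}
For $\Lambda=1$~GeV, $m=4.6$~GeV, and a coupling as large as $0.5$, the
right side is $2.5\times10^{-5}$. Velocity scaling alone would suggest
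$v^4\sim10^{-2}$. Equation~(\ref{O8bound}) refers to a cutoff scheme and
does not constrain nonperturbative gluons.

\section{Decay rate}
\label{sec:rate}

\subsection{Charm-quark momentum distribution}

Let $d\Gamma_0$ be the fully differential Born rate of Ref.~\cite{KKLY}.
The resummation extends to the whole phase space through
\begin{equation}
d\Gamma=a^2(\omega_1,\omega_2)\,d\Gamma_0 .
\label{weight}
\end{equation}
If both gluons are soft, this is the result of Sec.~\ref{sec:amp}. If both
are hard, $a=1+O(\alpha_s)$. If one is hard and the other has energy of
order $mv^2$, the weight is not the correct one, but that region carries
only a fraction $v^4$ of the Born rate. The tail
$a-1\sim\alpha_s\sqrt{m/\omega_1}$ of that region integrates to order
$\alpha_s$.

Counting $v\sim\alpha_s$, the error in the mass and momentum distributions
is thus of order $\alpha_s$, up to logarithms, relative to the Born term in
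every bin. The fixed-order results instead have errors of order one for
$1-z\sim v^2$.

The complete order-$v^2$ correction can be included without double
counting:
\begin{equation}
\frac{d\Gamma}{dz}=\Gamma_*R(z)F(z)\,S\big(m(1-z)\big)
\left\{1+\langle v^2\rangle\Big[G(z)+\frac8{1-z}\Big]\right\}.
\label{matched}
\end{equation}
The square bracket is regular. It equals $4/3$ at $z=1$ and $2.7$ at
$z=0$.

Let $x_c=2E_c/m_\Upsilon$ be the charm energy fraction. It is related to
the scaled momentum $y_c=|\bm p_c|/|\bm p_c|_{\max}$ by
$x_c^2=r_c+\beta_c^2y_c^2$. For $1-x_c\ll1-\beta_c$, the kinematics force
both gluons to be soft. With $\varepsilon=2m(1-x_c)$,
Appendix~\ref{app:ps} gives
\begin{equation}
\frac{d\Gamma}{dx_c}=\frac{9\Gamma_*}{4m}\Big(1+\frac{r_c}2\Big)
\int_{\varepsilon/(1+\beta_c)}^{\varepsilon/(1-\beta_c)}\!d\Delta
\int_0^1du\;a^2\,W,
\label{mom}
\end{equation}
where
\begin{align}
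W&=2(1-\xi_0)-\frac{(1-\xi_0)^2(2+\xi_0)}{3u(1-u)}
+\frac{(1-\xi_0)^3(8+9\xi_0+3\xi_0^2)}{60u^2(1-u)^2},\label{W}\\
\xi_0&=\max\left\{|1-2u|,\ \frac{|\varepsilon-\Delta|}{\beta_c\Delta}\right\}.
\end{align}

For $a=1$, both distributions vanish linearly at the endpoint. For $\Delta$
below the binding energy $E_B=-E$, the function $t$ tends to a constant.
Then $a\propto\Delta^3$, and both distributions vanish as the seventh
power. For example, Eq.~(\ref{trat}) gives $t\to1/(16\gamma^6)$ for the
$1S$ state, so that $S\to\tfrac{3}{17920}(\Delta/E_B)^6$. Sufficiently
close to the endpoint, the omitted $c\bar cg$ channel takes over.

Table~\ref{tab} shows that the suppression persists far above $E_B$. The
first-order approximation is negative over the whole range of the table.

\begin{table}[t]
\caption{\label{tab}The $1S$ result for $\rho=0$, evaluated by hand from
Eq.~(\ref{a1S}). The $u$ integral in $S$ is approximated by the three-point
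Gauss rule with weight $u(1-u)$. The values of $a$ and $S$ for $N_c=3$ are
smaller. The last row is Eq.~(\ref{Sgen}) truncated at first order.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\Delta/E_B$ & 3 & 8 & 15 & 24 & 48\\ \hline
$a$ at $u=1/2$ & 0.038 & 0.130 & 0.224 & 0.306 & 0.433\\
$S$ & 0.0010 & 0.013 & 0.039 & 0.075 & 0.16\\
$1-\tfrac{40}{3}\sqrt{E_B/\Delta}$ & $-6.7$ & $-3.7$ & $-2.4$ & $-1.7$ & $-0.9$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Total charm production rate}

The width is the integral of Eq.~(\ref{matched}) over $r_c<z<1$. To display
the size of the singular terms, we set $F=1-z$, drop the regular bracket,
and insert Eq.~(\ref{Sexp}):
\begin{equation}
\Gamma_{\rm soft}=\Gamma_*\Big[I_1-\tfrac{86}9\alpha_sI_{1/2}
+\big(\tfrac49s_2\alpha_s^2-8\langle v^2\rangle\big)I_0+\cdots\Big].
\end{equation}
The integrals $I_p=\int_{r_c}^1dz\,(1-z)^pR(z)$ are
\begin{align}
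I_0&=\ln\frac{1+\beta_c}{1-\beta_c}-\frac{\beta_c(5+r_c)}3,
\qquad I_1=I_0-\beta_c^3,\\
I_{1/2}&=\tfrac23(3+2r_c)\,\mathcal K-\tfrac13(11-r_c)\,\mathcal E,
\end{align}
where $\mathcal K$ and $\mathcal E$ are the complete elliptic integrals of
modulus $\beta_c$. The first two follow on using $\sqrt{1-r_c/z}$ as the
variable. The third follows from $z=1-\beta_c^2\sin^2\varphi$.

We take the $1S$ inputs of Ref.~\cite{KKLY}, namely $r_c=0.156$,
$m=4.6$~GeV, $\langle\mathcal O_1\rangle=3.07$~GeV$^3$, and
$\alpha_s=0.215$ in $\Gamma_*$. Then $\Gamma_*=1.35$~keV and
\begin{equation}
\Gamma_{\rm soft}=\big[1.09-14.0\,\alpha_s+98\,\alpha_s^2
-17.1\,\langle v^2\rangle+\cdots\big]\ \text{keV}.
\label{numbers}
\end{equation}
The full Born width for $c\bar cgg$ is $1.44$~keV~\cite{CKL}, and the full
order-$v^2$ term is about $-12\langle v^2\rangle$ times
this~\cite{CCS,SCC}. The soft terms thus account for three quarters of the
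former and nearly all of the latter.

For $\alpha_s=0.215$, the new terms in Eq.~(\ref{numbers}) are $-3.0$ and
$+4.5$~keV. Both exceed the Born width and the order-$v^2$ term, which is
$-1.0$~keV for the value $\langle v^2\rangle=0.057$ used in
Ref.~\cite{CCS}. This series cannot be truncated at low order, and the Born
uncertainty of about $25\%$ in Ref.~\cite{KKLY} does not cover terms of
this size.

With the same coupling, a Coulombic $1S$ state has $\Delta\lesssim41E_B$
throughout the physical range. Table~\ref{tab} then indicates a positive
resummed result roughly an order of magnitude below the Born term.

We do not offer this as a prediction for the total width. Much of the width
comes from values of $1-z$ that are not small. There the uncalculated
order-$\alpha_s$ terms are formally as important as those we sum. They
include the running of the two emission couplings down to the gluon
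energies, which increases the rate. The BABAR excess,
$\mathrm{Br}[D^{*\pm}X]=(1.0\pm0.3)\%$~\cite{BABAR}, is close to the Born
estimate. The remaining corrections must therefore be large and positive if
this channel is to explain it.

\section{Charmed-hadron momentum distribution}
\label{sec:hadron}

In the fragmentation approximation of Ref.~\cite{KKLY}, the distribution in
the scaled hadron momentum $y_h$ is an integral of $d\Gamma/dy_c$ over
$y_h<y_c<1$ with a nonnegative kernel. Equations~(\ref{bound}) and
(\ref{weight}) imply that the resummed distribution of each hadron lies
between zero and its Born value at every $y_h$.

Fragmentation does not weaken the singular terms. For the fragmentation
function used in Ref.~\cite{KKLY}, the kernel vanishes linearly at
$y_c=y_h$. Near the endpoint, a term $(1-y_c)^p$ then becomes
$(1-y_h)^{p+2}/[(p+1)(p+2)]$, times a factor independent of $p$. The
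expansion of Eq.~(\ref{mom}), with coefficients $A$ and $B$, is therefore
mapped as
\begin{equation}
(1-y_c)\Big[1+\frac{A}{\sqrt{1-y_c}}+\frac{B}{1-y_c}\Big]
\ \longrightarrow\
\frac{(1-y_h)^3}{6}\Big[1+\frac{8A}{5\sqrt{1-y_h}}+\frac{3B}{1-y_h}\Big].
\end{equation}

\section{Summary}
\label{sec:summary}

We have summed the leading endpoint corrections to $\Upsilon\to c\bar cgg$
to all orders in $\alpha_s$ and $v$. The result is the weight $a^2$ defined
by Eqs.~(\ref{adef}) and (\ref{tsigma})--(\ref{tn}). It lies between zero
and one, and it replaces the singular terms of the fixed-order calculations
by finite mass and momentum distributions. Its expansion agrees with those
calculations through order $v^4$. It also predicts the endpoint behavior
(\ref{NLO}) of the order-$\alpha_s^5$ coefficient and the higher terms of
the same series.

The expanded result requires only $\Delta\gg\Lambda_{\rm QCD},|E|$ and
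applies to all $nS$ states. The region $\Delta\sim E_B$ requires a weakly
coupled bound state, which among the physical states is plausible at best
for the $\Upsilon(1S)$. A precise total width still requires the rest of
the next-to-leading-order correction. Equation~(\ref{NLO}) provides a check
on that calculation, and Eq.~(\ref{matched}) provides the resummation to
which it can be matched.

\appendix

\section{The radial integrals}
\label{app:radial}

\paragraph*{Exact solution.}
We follow the inhomogeneous-equation method of Dalgarno and
Lewis~\cite{DL}. Write each function as $\int ds\,U(s)e^{-sr}$, so that
multiplication by $r$ acts as $\partial_s$ on the weight.

For $r>0$, Eq.~(\ref{phi}) becomes $(\kappa^2-s^2)U'+2\rho bU=0$. The
decaying solution with $\phi\to1/(4\pi r)$ at the origin is
\begin{equation}
\phi(r)=\frac1{4\pi}\int_\kappa^\infty ds\,e^{-sr}
\Big(\frac{s-\kappa}{s+\kappa}\Big)^{\rho b/\kappa}.
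\end{equation}
It follows that $\tfrac13\int d^3r\,r^2\phi\,e^{-sr}=\Phi(s)$.

Equation~(\ref{chi}) with source $e^{-\sigma r}$ becomes
\begin{equation}
\partial_s\big[(\kappa_1^2-s^2)U\big]+(4s+2\rho b)U=\delta'(s-\sigma).
\end{equation}
The homogeneous solution is
$U_0=(\kappa_1^2-s^2)[(\kappa_1-s)/(\kappa_1+s)]^{\rho b/\kappa_1}$.
Matching the coefficients of $\delta'$ and $\delta$ gives
\begin{equation}
U=\frac{\delta(s-\sigma)}{\kappa_1^2-\sigma^2}
-\frac{4\sigma+2\rho b}{(\kappa_1^2-\sigma^2)^2}\,
\frac{U_0(s)}{U_0(\sigma)}\,\theta(s-\sigma)\,\theta(\kappa_1-s).
\end{equation}
There is no boundary term at $s=\kappa_1$. The support is compact, so
$\chi$ is regular and bounded. Then $t_\sigma=\int ds\,U\Phi$, which is
Eq.~(\ref{tsigma}).

For $\rho=0$ we have $\Phi=\Phi_0\equiv2/(\kappa+s)^4$, and the integral in
Eq.~(\ref{tsigma}) is
\begin{equation}
J(\sigma)=\frac{2(\kappa_1-\sigma)^2
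[\kappa_1(\kappa_1+2\kappa)+\sigma(2\kappa_1+\kappa)]}
{3(\kappa+\sigma)^3(\kappa+\kappa_1)^2}.
\end{equation}
This gives Eq.~(\ref{trat}).

\paragraph*{Free pair.}
Define $\tau(x_1)=\tfrac12w^2w_1t(w_1,w)$, so that
\begin{equation}
a=(1-u)\,\tau(x_1)+u\,\tau(x_2).
\label{atau}
\end{equation}
Let $g=(\bm p^2+\kappa^2)^{-1}$ and $g_i=(\bm p^2+\kappa_i^2)^{-1}$.
Commuting both factors of $\bm r$ to the left, where they annihilate
$\langle\bm r=0|$, gives
\begin{equation}
\langle\bm r=0|\,g\,r^jg_1r^j
=\langle\bm r=0|\big(6g^2g_1-8\bm p^2g^3g_1-4\bm p^2g^2g_1^2\big).
\end{equation}
On a free state, $\bm p^2=mE$, $g=1/w$, and $g_1=1/w_1$. Thus
$\tau=1-\tfrac23mE(2/w+1/w_1)$, which gives Eq.~(\ref{free}).

\paragraph*{Coulomb terms.}
Set $E=0$, $\kappa=1$, and $\kappa_1=x$. Write
$\Phi=\Phi_0+\rho b\,\Phi_1+(\rho b)^2\Phi_2+\cdots$. Expanding
Eq.~(\ref{Phi}) gives
\begin{equation}
\Phi_1(s)=-\frac23\frac{d^3}{ds^3}\frac{\ln[(1+s)/2]}{1-s^2},\qquad
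\Phi_2(0)=\frac43(1+8\ln2).
\end{equation}
In particular, $\Phi_1(0)=-16/3$ and $\Phi_1'(0)=12+16\ln2$.

To the order needed, the integral in Eq.~(\ref{tsigma}) is
$J(0)-2x^2\sigma+\rho bH(x)$, where
\begin{align}
H(x)&=\int_0^xds\,(x^2-s^2)
\Big[\Phi_1(s)+\frac{\Phi_0(s)}{x}\ln\frac{x-s}{x+s}\Big]\nonumber\\
&=\frac43\Big[\frac{\ln[(1+x)/2]}{1-x^2}+(1-x^2)\ln2\Big]
-\frac23\Big[x^2+\frac{x(x+2)}{(1+x)^2}\Big].
\end{align}
The first term of the integrand reduces to boundary terms after three
integrations by parts. The second becomes the rational integral
$-2\int_0^xds\,J(s)/(x^2-s^2)$ after one.

Since $\psi/\psi(0)=1-br+b^2r^2/3+\cdots$, Eq.~(\ref{series}) amounts to
the replacements $\sigma\to b$ and $\sigma^2\to2b^2/3$. We obtain
$\tau=1+b\tau_1+b^2\tau_2+\cdots$, with
\begin{align}
\tau_1&=-4-\frac{8\rho}3-\frac{2(2+\rho)}3\frac{x+2}{x(1+x)^2},\\
\tau_2&=\frac{10}3\Big(2+\frac1{x^2}\Big)
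+\rho\Big(6+8\ln2+\frac2{x^2}\Big)
+\frac{2\rho^2}3(1+8\ln2)-\rho(2+\rho)\frac{H(x)}{x^4}.
\end{align}
Inserting $\tau_1$ into Eq.~(\ref{atau}) gives Eq.~(\ref{a1}).

Let an overbar denote the average with weight $6u(1-u)$, and let
$h_i=1/[x_i(1+x_i)]$. Then
\begin{equation}
\overline{h_1+h_2}=2,\qquad
\overline{h_1^2}=18-24\ln2,\qquad
\overline{h_1h_2}=6\pi-18 .
\end{equation}
The first of these gives the linear term of Eq.~(\ref{Sgen}).

Equation~(\ref{atau}) implies
$\overline a=24\int_0^1dx\,x^3(1-x^2)^2\tau$. This integral maps $1$,
$x^{-2}$, and $H/x^4$ to $1$, $4$, and $(8\pi^2-68-40\ln2)/3$,
respectively. Adding twice the second-order part of $\overline a$ to
$\overline{(a^{(1)})^2}$, we find
\begin{align}
s_2={}&40+\rho(28+16\ln2)+\tfrac43\rho^2(1+8\ln2)
+\tfrac23\rho(2+\rho)(68+40\ln2-8\pi^2)\nonumber\\
&+\tfrac{16}9\big[(1+\rho)^2+4(1+\rho)(2+\rho)
+(2+\rho)^2(12\pi-48\ln2)\big].
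\end{align}
At $\rho=1/8$ this is Eq.~(\ref{s2}).

\paragraph*{Check in another gauge.}
The value $\rho=-1$ describes an Abelian theory, with $h_o=h_s$. There the
amplitude can be computed independently from the $\bm A^2$ and
$\bm p\cdot\bm A$ vertices. The first vertex gives exactly $1$. To first
order in $b$ at $E=0$, the second involves only the term
$8\pi b\,\psi(0)/p^4$ of the wave function. Hence
\begin{equation}
a=1-\frac{2w}3\sum_i\int\frac{d^3p}{(2\pi)^3}\frac{8\pi b}{p^2}\,g\,g_i
=1-\frac{4b}{3\sqrt w}\,(h_1+h_2),
\end{equation}
in agreement with Eq.~(\ref{a1}).

\section{The soft-gluon phase space}
\label{app:ps}

Let $\xi=|\bm k_1+\bm k_2|/\Delta$, so that $|1-2u|\le\xi\le1$ and
\begin{equation}
\cos\theta_{12}=1-\frac{1-\xi^2}{2u(1-u)} .
\end{equation}
The normalized Born measure at fixed $\Delta$ is
\begin{equation}
6u(1-u)\,du\;\tfrac38(1+\cos^2\theta_{12})\,d\cos\theta_{12}
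=\tfrac94(1+\cos^2\theta_{12})\,\xi\,d\xi\,du .
\end{equation}
The dipole vertices conserve spin. For an unpolarized $\Upsilon$, the charm
direction is therefore isotropic and independent of the gluons.

Let $\vartheta$ be the angle between the charm momentum and
$\bm k_1+\bm k_2$. To first order in $\Delta$, the mass-shell condition of
the antiquark is $\varepsilon=\Delta(1+\beta_c\xi\cos\vartheta)$. Averaging
the corresponding delta function in $x_c$ over $\vartheta$ gives
$m/(\beta_c\xi\Delta)$ if $|\varepsilon-\Delta|<\beta_c\xi\Delta$, and zero
otherwise. We multiply by the measure above and by
$\Gamma_*R(1)\,a^2\Delta\,d\Delta/m^2$. The result is Eq.~(\ref{mom}), with
$W=\int_{\xi_0}^1d\xi\,(1+\cos^2\theta_{12})$. This polynomial integral is
Eq.~(\ref{W}).

\begin{thebibliography}{99}
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten, and G.~P.~Lepage,
Phys. Rev. D {\bf 51}, 1125 (1995); {\bf 55}, 5853(E) (1997).
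\bibitem{FS} H.~Fritzsch and K.~H.~Streng, Phys. Lett. B {\bf 77}, 299 (1978).
\bibitem{KKLY} D.~Kang, T.~Kim, J.~Lee, and C.~Yu,
Phys. Rev. D {\bf 76}, 114018 (2007), arXiv:0707.4056.
\bibitem{CKL} H.~S.~Chung, T.~Kim, and J.~Lee, arXiv:0805.1989.
\bibitem{ZC} Y.-J.~Zhang and K.-T.~Chao, arXiv:0808.2985.
\bibitem{BABAR} B.~Aubert {\it et al.} (BABAR Collaboration), arXiv:0911.2024.
\bibitem{CCS} H.-T.~Chen, Y.-Q.~Chen, and W.-L.~Sang, arXiv:1109.6723.
\bibitem{SCC} W.-L.~Sang, H.-T.~Chen, and Y.-Q.~Chen, arXiv:1209.5270.
\bibitem{V84} M.~B.~Voloshin, Sov. J. Nucl. Phys. {\bf 40}, 662 (1984).
\bibitem{MR} A.~V.~Manohar and P.~Ruiz-Femen\'{\i}a, arXiv:hep-ph/0311002.
\bibitem{V03} M.~B.~Voloshin, arXiv:hep-ph/0311204.
\bibitem{GS} X.~Garcia i Tormo and J.~Soto, arXiv:hep-ph/0401233;
arXiv:hep-ph/0507107.
\bibitem{RF} P.~Ruiz-Femen\'{\i}a, arXiv:0705.1330; arXiv:0904.4875.
\bibitem{pNRQCD} N.~Brambilla, A.~Pineda, J.~Soto, and A.~Vairo,
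Nucl. Phys. B {\bf 566}, 275 (2000).
\bibitem{BN} I.~I.~Y.~Bigi and S.~Nussinov, Phys. Lett. B {\bf 82}, 281 (1979).
\bibitem{GK} M.~Gremm and A.~Kapustin, Phys. Lett. B {\bf 407}, 323 (1997).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Eq.~(18.14.8).
\bibitem{DL} A.~Dalgarno and J.~T.~Lewis,
Proc. R. Soc. London A {\bf 233}, 70 (1955).
\end{thebibliography}

\end{document}
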